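\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{A sharp regularity threshold for the competitive pruning of L\'evy trees}
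\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki, Fittipaldi and Fontbona represented flows of branching processes with competition by the local times of a L\'evy forest pruned at rate $g(y)$, where $y$ is the surviving local time on the left and $g$ is nondecreasing and locally Lipschitz. We determine how much regularity this construction needs. If the pruning may use additional randomness, the representation holds for every locally bounded measurable $g\ge0$. The pruning is unique, and a function of the marked forest, when $g$ has locally bounded variation, but not for all continuous $g$. Under a lower scaling condition on the branching mechanism, we give a necessary and sufficient integral test on the modulus of continuity. For $\beta$-stable trees with $1<\beta<2$ the critical H\"older exponent is $2-\beta$, endpoint included. With a Brownian component the threshold is logarithmic.
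\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Branching processes with competition}

A continuous state branching process (CSBP) is a Markov process $Y$ on $\R_+$ which describes the size of a large population whose members reproduce independently. Its law is given by
\[
\E_x e^{-\lambda Y_t}=e^{-xu_t(\lambda)},\qquad \partial_tu_t(\lambda)=-\psi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda .
\]
As in \cite{BFF}, we {\bf always assume} that the branching mechanism $\psi$ is (sub)critical and satisfies Grey's condition:
\begin{equation}\label{psi}
\psi(\lambda)=\alpha\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty(e^{-\lambda r}-1+\lambda r)\,\Pi(\dd r),\qquad \int_1^\infty\frac{\dd\lambda}{\psi(\lambda)}<\infty,
\end{equation}
where $\alpha,\sigma\ge0$ and $\int(r\wedge r^2)\,\Pi(\dd r)<\infty$.

A {\it competition mechanism} is a locally bounded Borel function $g:\R_+\to\R_+$. The population is ordered, and an individual with mass $y$ on its left is killed at rate $g(y)$. With $G(y)=\int_0^yg$, the mass $Z_t(x)$ descending from $[0,x]$ solves
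\begin{equation}\label{flow}
\begin{split}
Z_t(x)=x&-\int_0^t\big(\alpha Z_s(x)+G(Z_s(x))\big)\,\dd s+\sigma\int_0^t\!\int_0^{Z_{s-}(x)}W(\dd s,\dd u)\\
&+\int_0^t\!\int_0^{Z_{s-}(x)}\!\int_0^\infty r\,\tilde N(\dd s,\dd u,\dd r).
\end{split}
\end{equation}
Here $W$ is a white noise and $\tilde N$ is an independent compensated Poisson measure with intensity $\dd s\,\dd u\,\Pi(\dd r)$. This is a stochastic flow in the sense of Dawson and Li \cite{DL}. Since $G$ is locally Lipschitz, \eqref{flow} has a unique strong solution for every competition mechanism \cite[Proposition 1.1]{BFF}. Our question is whether the same is true of its genealogy.

\subsection{Competitive pruning of L\'evy forests}

Let $H$ be the height process associated with $\psi$ and let $L^a_t$ be its local time at level $a$ and time $t$ \cite{DLG}. We take the local times to be c\`adl\`ag in the level, as measures on the forest coded by $H$ \cite{DLG2}. Put $T_x=\inf\{t:L^0_t=x\}$. A point of the forest visited at time $t$ has height $a=H_t$, and we call $L^a_t$ its {\it position}.

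Given the forest, we place on it a Poisson process of {\it marks} $(p_i,\nu_i)$, with intensity the product of the length measure and Lebesgue measure on $\R_+$. We write $s_i$ and $z_i$ for the height and position of $p_i$, and $e_i$ for the marked subtree above $p_i$.

Let $\cE_a$ be the completed $\sigma$-field of the marked forest below level $a$. Let $\cM^a$ be the point measure of the pairs $(z,e)$, where $e$ is a marked subtree above level $a$ and $z$ is the position of its root. The branching property states that $\cM^a$ is independent of $\cE_a$ and is Poisson with intensity $\dd z\,\N(\dd e)$, where $\N$ is the excursion measure of marked trees. See \cite[Propositions 1.3.1 and 4.2.3]{DLG} and \cite[Lemma 6.1]{BFF}.

A filtration $(\cG_a)$, possibly on a larger probability space, is {\it admissible} if, for each $a$, $\cG_a$ contains $\cE_a$ and is independent of $\cM^a$. An {\it intensity} is a nonnegative random field $\theta(s,z)$ which is predictable in $s$ for an admissible filtration, jointly with $z$, and is bounded by a deterministic nondecreasing function of $z$. Mark $i$ is {\it active} if $\nu_i\le\theta(s_i,z_i)$, and a point {\it survives} if there is no active mark strictly below it on its ancestral line. The pruned local time is
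\[
L^a_t(\theta)=\int_0^t\I_{\{\text{the point visited at time $r$ survives}\}}\,\dd L^a_r .
\]
We denote by $P^\theta(a,z)$ its value when $L^a_t=z$. This is the surviving mass to the left of position $z$ at level $a$.

\begin{definition}
A {\it solution of the pruning equation} is an intensity $\theta$ such that
\begin{equation}\label{PE}
\theta(s,z)=g\big(P^\theta(s,z)\big)\qquad \P\otimes\dd s\otimes\dd z\text{-a.e.}
\end{equation}
It is {\it strong} if it is predictable for $(\cE_a)$. {\it Pathwise uniqueness} means that two solutions for the same marked forest and the same admissible filtration agree a.e. We say that \eqref{PE} is {\it well posed} if it has a strong solution and pathwise uniqueness holds.
\end{definition}

In terms of $\vartheta(t,a)=\theta(a,L^a_t)$, equation \eqref{PE} is the fixed point equation of Berestycki, Fittipaldi and Fontbona. Their main results \cite[Theorems 1.2 and 1.3]{BFF} require
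\[
\textbf{(H)}\qquad g\text{ is nondecreasing and locally Lipschitz.}
\]
They state that the fixed point then exists, that it is unique, and that $(L^a_{T_x}(\theta))$ has the law of $(Z_a(x))$.

\subsection{Main results}

The Ray-Knight representation itself needs no hypothesis on $g$.

\begin{theorem}\label{thmRK}
Let $g$ be any competition mechanism.
\begin{itemize}
\item[a)] Equation \eqref{PE} has a solution on an extension of the probability space.
\item[b)] For every solution $\theta$, the processes $(L^a_{T_x}(\theta):a,x\ge0)$ and $(Z_a(x):a,x\ge0)$ have the same finite-dimensional distributions.
\end{itemize}
\end{theorem}

Regularity matters if the pruning is to be determined by the marked forest. Either half of {\bf (H)} is enough for this, but some assumption is necessary.

\begin{theorem}\label{thmall}
Let $\psi$ be any branching mechanism satisfying \eqref{psi}.
\begin{itemize}
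\item[a)] If $g$ has locally bounded variation, then \eqref{PE} is well posed.
\item[b)] There is a continuous compactly supported $g$ for which \eqref{PE} has no strong solution and pathwise uniqueness fails.
\end{itemize}
\end{theorem}

We locate the threshold between these two behaviours under the condition
\[
\textbf{(S)}\qquad \liminf_{\lambda\to\infty}\frac{\psi(2\lambda)}{\psi(\lambda)}>2 .
\]
It holds when $\psi$ is regularly varying at infinity with index in $(1,2]$, and in particular when $\sigma>0$. Let $\kappa:[1,\infty)\to[1,\infty)$ be nondecreasing and slowly varying, and set
\begin{equation}\label{Phi}
\Phi(\lambda)=1+\int_0^\lambda\frac{u\,\dd u}{u+\psi(u)},\qquad \omega(\delta)=\frac{\kappa(\Phi(1/\delta))}{\Phi(1/\delta)},\qquad\omega(0)=0 .
\end{equation}
We say that $g$ {\it has modulus} $\omega$ if for each $M$ there is $C_M$ such that $|g(y)-g(y')|\le C_M\,\omega(|y-y'|)$ on $[0,M]$. The next theorem is our main result.

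\begin{theorem}\label{thmsharp}
Assume {\bf (S)}. Equation \eqref{PE} is well posed for every competition mechanism with modulus $\omega$ if and only if
\begin{equation}\label{osgood}
\int_1^\infty\frac{\dd r}{r\kappa(r)}=\infty .
\end{equation}
If the integral converges, there is a compactly supported $g$ with modulus $\omega$ for which \eqref{PE} has no strong solution and pathwise uniqueness fails.
\end{theorem}

If $\psi(\lambda)\sim c\lambda^\beta$ with $1<\beta<2$, then $\Phi(\lambda)\asymp\lambda^{2-\beta}$ at infinity. If $\sigma>0$, then $\Phi(\lambda)\asymp\log\lambda$. The choice $\kappa(r)=(1+\log r)^p$, $p\ge0$, therefore gives the following.

\begin{corollary}
Equation \eqref{PE} is well posed for all $g$ whose local modulus of continuity, as $\delta\to0$, is
\[
O\big(\delta^{2-\beta}\log^p(1/\delta)\big)\ \text{ when }\psi(\lambda)\sim c\lambda^\beta,\ 1<\beta<2,\qquad
O\Big(\frac{(\log\log(1/\delta))^p}{\log(1/\delta)}\Big)\ \text{ when }\sigma>0,
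\]
if and only if $p\le1$. In the first case, H\"older continuity suffices exactly when the exponent is at least $2-\beta$. In the second case every positive exponent suffices.
\end{corollary}

\subsection{Organization of the paper}

Section {\bf\ref{sec2}} establishes a compensation formula for the marks in the height direction, on which all the proofs rest. Section {\bf\ref{sec3}} proves the well-posedness statements and Section {\bf\ref{sec4}} proves Theorem \ref{thmRK}. The counterexamples are built in Section {\bf\ref{sec5}}. Four elementary estimates on CSBPs are proved in the Appendix.

The following heuristic explains \eqref{osgood}. The individuals who survive in exactly one of two prunings form a branching population with immigration. A small immigration rate $I$ sustains such a population at a size $\delta$ with $I\Phi(1/\delta)\approx1$. To its right, the two pruning rates may differ by $\omega(\delta)\approx I\kappa(1/I)$, and this produces further immigration. As a function of the position $y$, the cumulative rate should thus obey $\dd I/\dd y=I\kappa(1/I)$. Condition \eqref{osgood} is Osgood's test for this equation.

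\subsection{Discussion of related results}

Pruning of L\'evy trees at a constant rate was studied by Abraham, Delmas and Voisin \cite{ADV}. The competitive pruning, and its construction by iteration from the zero intensity, are due to \cite{BFF}. We use that iteration for Lipschitz $g$. We do not need the grid approximations by which the law of the pruned local times is identified there.

A second approach constructs the height process as a weak solution of an equation with a local time drift. It was developed in \cite{LPW,BP} for $\Pi=0$, and by Li, Pardoux and Wakolbinger \cite{LiPW} for $\sigma>0$ and continuous $g$. Theorem \ref{thmRK} needs neither $\sigma>0$ nor continuity. On the other hand, \cite{LiPW} allows supercritical branching and negative values of $g$, which we do not treat. Without competition, pathwise forms of the Ray-Knight theorem are given in \cite{AHS,LLZ}. None of these works concerns the solvability of \eqref{PE}.

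The exponent $2-\beta$ is the one at which a drift $cD^{2-\beta}$ scales like the stable branching noise of a population of size $D$. Equations of this type are studied in \cite{BDMZ}, and for large $c$ they have solutions which leave $0$. To reach the endpoint we therefore use the left-to-right order, rather than a comparison for the total mass. Our counterexamples follow the pattern of Tsirelson's equation \cite{Ts}, with infinitely many stages accumulating at the origin, here in the position variable. Ruling out a strong solution by slightly perturbing the noise is also an idea of Tsirelson \cite{Ts2}.

Two limits of our results should be stated. First, we do not find the exact threshold when {\bf (S)} fails. Second, all our intensities are predictable in the height. The fixed point of \cite{BFF} has this property, but the definition of adapted intensity given there formally also allows a dependence on the explored part of the forest above the current level. We do not consider such intensities.

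\section{Poisson calculus for pruned forests}\label{sec2}

\subsection{A compensation formula}

From now on $a$, $s$ and $t$ denote levels. We identify each level with $\R_+$ through positions. Local time then becomes Lebesgue measure $|\cdot|$, which we call mass. If $\ell^r(e)$ is the mass of the tree $e$ at height $r$, then \cite{DLG,DLG2}
\[
\N(1-e^{-\lambda\ell^r})=u_r(\lambda),\qquad \N(\ell^r)=e^{-\alpha r}\le1 .
\]
The measure $v(r)$ of the trees reaching height $r$ satisfies $\int_{v(r)}^\infty\dd\lambda/\psi(\lambda)=r$.

Let $\Gamma$ be a $\cG_a$-measurable set of positions at level $a$. Given $\cG_a$, the mass of its descendants in the unpruned forest is a CSBP started from $|\Gamma|$. We call it the {\it free evolution} of $\Gamma$. The subtrees rooted in disjoint sets are conditionally independent.

The descendants of mark $i$ at level $s>s_i$ fill an interval $J_i(s)$. For a given intensity put
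\begin{equation}\label{defA}
A_s=\R_+\setminus\bigcup_{i\text{ active},\ s_i<s}J_i(s),\qquad P(s,z)=|A_s\cap[0,z]| .
\end{equation}
We compute the endpoints of $J_i(s)$ from the left limits in $s$ of the local times. Almost surely this changes nothing at a fixed level or at the height of a mark. It makes $A$ and $P$ predictable: for rational $a$, the marks below $a$ and their activity are $\cG_a$-measurable, and the endpoints of their intervals are adapted and left continuous for $s>a$. For Borel $\varphi\ge0$ we have
\begin{equation}\label{occ}
\int_{A_s\cap[0,z]}\varphi(P(s,z'))\,\dd z'=\int_0^{P(s,z)}\varphi(y)\,\dd y .
\end{equation}

\begin{lemma}\label{comp}
Let $F(s,z,\nu,e,m)\ge0$ be predictable in $s$ for an admissible filtration, jointly with the other variables. Let $\cM'$ be a copy of $\cM^0$ independent of everything else. Then
\[
\E\sum_iF\big(s_i,z_i,\nu_i,e_i,\cM^{s_i}-\delta_{(z_i,e_i)}\big)=\E\int F(s,z,\nu,e,\cM')\,\dd s\,\dd z\,\dd\nu\,\N(\dd e).
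\]
\end{lemma}

\begin{proof}
Suppose first that $F$ is deterministic. The length measure is the integral over $s$ of the counting measure on the roots of the subtrees above level $s$. Mecke's formula for the marks, given the forest, turns the left side into
\[
\int\dd s\,\dd\nu\ \E\int\cM^s(\dd z,\dd e)\,F\big(s,z,\nu,e,\cM^s-\delta_{(z,e)}\big).
\]
Mecke's formula for $\cM^s$ gives the right side.

Now multiply $F$ by $\I_B\I_{\{s>a\}}$ with $B\in\cG_a$. The sum over the marks above $a$ is a function of $\cM^a$, so it is independent of $B$, and the identity persists. A monotone class argument concludes the proof.
\end{proof}

In particular, marks avoid predictable sets of zero measure, so intensities which agree a.e.\ define the same pruning. Also, if $s$ is a fixed level or the height of a mark, no atom of $\cM^s$ lies at an endpoint of an interval $J_i(s)$. Hence the root of such a subtree survives exactly when its position is in $A_s$. Finally, for a predictable set $B$ of triples $(s,z,\nu)$ with $s<t$,
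\begin{equation}\label{first}
\E\sum_i\I_B(s_i,z_i,\nu_i)\,\ell^{t-s_i}(e_i)\le\E\int_B\dd s\,\dd z\,\dd\nu .
\end{equation}
All these formulas have conditional versions given $\cG_a$ for the marks above $a$.

\subsection{Laplace functionals}

Fix levels $a_0<t$ and one or two intensities. Split a bounded $\cG_{a_0}$-measurable set of positions at level $a_0$ into finitely many $\cG_{a_0}$-measurable classes. The {\it type} of a descendant consists of the class of its ancestor and the list of the prunings in which it survives. Let $\zeta^c_s$ be the mass of type $c$ at level $s$. Let $r_s(c,c')$ be the Lebesgue measure of the set of $(z,\nu)$ such that a mark at $(s,z,\nu)$ would change the type from $c$ to $c'$.

\begin{lemma}\label{laplace}
Let $\lambda_c\ge0$ and $M_s=\exp\big(-\sum_cu_{t-s}(\lambda_c)\zeta^c_s\big)$. For $a_0\le a\le t$,
\[
\E[M_t\mid\cG_a]=M_a+\E\Big[\int_a^t\sum_{c\ne c'}r_s(c,c')\big(u_{t-s}(\lambda_c)-u_{t-s}(\lambda_{c'})\big)M_s\,\dd s\ \Big|\ \cG_a\Big],
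\]
provided that all terms of the sum are nonnegative, or that the intensities are bounded.
\end{lemma}

\begin{proof}
Give each descendant at level $t$ the weight $\lambda_c$, where $c$ is the type of its ancestor at level $s$. Let $X_s$ be the total weighted mass. Then $\E[e^{-X_s}\mid\cG_s]=M_s$.

For $t'<t$, the part of the population below $t'$ which has descendants at level $t$ has finite length and bounded positions. It therefore carries finitely many active marks, and $X$ is a step function on $[a,t']$. Moreover $X_{t-}=X_t$, because the type changes at most twice along a lineage. A mark $i$ which changes $c$ to $c'$ makes $e^{-X}$ jump by
\[
e^{-X'}\big(e^{-\lambda_{c'}\ell^{t-s_i}(e_i)}-e^{-\lambda_c\ell^{t-s_i}(e_i)}\big),
\]
where $X'$ is the contribution of $\cM^{s_i}-\delta_{(z_i,e_i)}$. Apply Lemma \ref{comp} separately to the positive and the negative jumps.
\end{proof}

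\subsection{Some auxiliary estimates}

Write $h(\lambda)=\psi(\lambda)/\lambda$. This function is nondecreasing, and $h(\lambda)/\lambda$ is nonincreasing. Hence $\Phi$ is concave and increases from $1$ to $\infty$, and
\begin{equation}\label{Phiprop}
\Phi(b\lambda)\le b\,\Phi(\lambda)\quad(b\ge1),\qquad \frac{\lambda}{1+h(\lambda)}\le\Phi(\lambda)\le1+\lambda .
\end{equation}
Under {\bf (S)} there are $c,\gamma>0$ such that
\begin{equation}\label{scal}
h(b\lambda)\ge c\,b^\gamma h(\lambda)\qquad(b,\lambda\ge1).
\end{equation}
By slow variation,
\begin{equation}\label{potter}
\kappa(r')\le C(r'/r)^{1/2}\kappa(r)\qquad(1\le r\le r').
\end{equation}
It follows that $\omega(\delta')\le C\omega(\delta)$ for $\delta'\le\delta$.

\begin{lemma}\label{aux}
Let $Y$ be a $\psi$-CSBP.
\begin{itemize}
\item[i)] For $x,w\in(0,1]$ we have $\P_x(\sup_{s\le r}|Y_s-x|\ge w)\le Cr/w^2$.
\item[ii)] Assume {\bf (S)} and let $\tau=\inf\{s:Y_s\le x-w\}$. For $x\le M$ and $w\in(0,1]$ we have $\E_x[v(\tau)]\le C_Mw^{-2/\gamma}$, where $v(\infty)=0$.
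\item[iii)] If $rh(\lambda)\le1/4$, then $\operatorname{Var}_x(e^{-\lambda Y_r})\le4rh(\lambda)$ for all $x$.
\item[iv)] If $rh(\lambda)\le1/2$, there is $\xi\in(0,\lambda]$ such that
\[
\N\big(1-\cos(2\xi\ell^r)\big)\ge c_0\,r\lambda\,\big(h(2\lambda)-h(\lambda)\big),
\]
where $c_0>0$ is an absolute constant.
\end{itemize}
\end{lemma}

\section{Strong existence and pathwise uniqueness}\label{sec3}

\subsection{Reduction to a stability estimate}

Fix $0<x<M$ and $t_0>0$. Put $Y_s=L^s_{T_x}$ and $\rho_0=\inf\{s:Y_s>M\}$. We call the predictable set
\[
\cD=\{(s,z):0<s\le t_0\wedge\rho_0,\ z\le Y_{s-}\}\subset[0,t_0]\times[0,M]
\]
a {\it window}. Windows exhaust $\R_+^2$ in probability as $x$, $M/x$ and $t_0$ tend to infinity.

Let $\theta^1,\theta^2$ be intensities for a common admissible filtration, and let $A^l,P^l$ be given by \eqref{defA}. Define their distance and their defects by
\[
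d(\theta^1,\theta^2)=\E\int_\cD\I_{A^1_s\sd A^2_s}(z)\,\dd s\,\dd z,\qquad
\df(\theta^l)=\E\int_\cD\I_{A^l_s}(z)\,|\theta^l-g(P^l)|(s,z)\,\dd s\,\dd z .
\]
Set $D_s(z)=|(A^1_s\sd A^2_s)\cap[0,z\wedge Y_s]|$ and $D_s=D_s(\infty)$. Then $|P^1-P^2|(s,z)\le D_s(z)$ on $\cD$.

A mark is {\it discordant} if it survives in both prunings and is active for exactly one of them. Such marks occur at rate
\begin{equation}\label{rate}
j=\I_{A^1\cap A^2}\,|\theta^1-\theta^2|\le\I_{A^1\cap A^2}\,|g(P^1)-g(P^2)|+j_0,
\end{equation}
where $j_0\ge0$ and $\E\int_\cD j_0=\varepsilon:=\df(\theta^1)+\df(\theta^2)$. Every point of $A^1_t\sd A^2_t$ descends from a discordant mark. So \eqref{first} gives
\begin{equation}\label{mean}
\E[D_t;\,t\le\rho_0]\le\E\int_{\cD\cap\{s<t\}}j(s,z)\,\dd s\,\dd z\qquad(t\le t_0).
\end{equation}
We call $g$ {\it stable} if, in every window, $d(\theta^1,\theta^2)\to0$ as $\varepsilon\to0$, uniformly over such pairs.

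\begin{proposition}\label{stable}
If $g$ is stable, then \eqref{PE} is well posed.
\end{proposition}

\begin{proof}
Solutions have zero defect. Two of them thus have the same sets $A$ a.e., and they agree by \eqref{PE}.

For existence we first prove a claim which holds for any $g$: if a sequence of $(\cE_a)$-predictable intensities $\theta^n$ is Cauchy for $d$ and satisfies $\df(\theta^n)\to0$ in every window, then there is a strong solution. Indeed, the sets $A^n$ converge in measure to a predictable set $A^\infty$. Let $P^\infty(s,z)=|A^\infty_s\cap[0,z]|$ and $\theta=g(P^\infty)$. By \eqref{mean},
\[
d(\theta^n,\theta)\le t_0\df(\theta^n)+t_0\,\E\int_\cD\I_{A^n}\,|g(P^n)-g(P^\infty)| .
\]
Let $\varphi$ be Lipschitz. By \eqref{occ} for $A^n$ and for $A^\infty$, the upper limit of the last expectation is at most $2t_0\|g-\varphi\|_{L^1[0,M]}$, which can be made arbitrarily small. Hence the surviving set of $\theta$ is $A^\infty$ a.e., and $\theta$ is a solution.

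Suppose next that $g$ is locally Lipschitz. As in \cite{BFF}, let $\theta^0=0$ and $\theta^{n+1}=g(P^n)$. Let $d_n(t)$ be the left side of \eqref{mean} for the pair $(\theta^n,\theta^{n+1})$. Then $d_n(t)\le C\int_0^td_{n-1}(s)\,\dd s$, so $\sum_nd(\theta^n,\theta^{n+1})<\infty$. Also $\df(\theta^{n+1})\le Cd(\theta^n,\theta^{n+1})$. The claim gives a strong solution.

Finally let $g$ be stable. The functions $g_n(y)=n\int_y^{y+1/n}g$ are locally Lipschitz, so they have strong solutions $\theta^n$. By \eqref{occ}, the defect of $\theta^n$ relative to $g$ is at most $t_0\|g_n-g\|_{L^1[0,M]}$, which tends to $0$. Stability makes the sequence Cauchy, and the claim applies again.
\end{proof}

\begin{remark}
The strong solution is a limit of iterates of the scheme of \cite{BFF}. Its value at a point therefore depends only on the marked forest below that point and to its left. Under {\bf (H)} it is the fixed point constructed in \cite{BFF}.
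\end{remark}

\begin{proof}[Proof of Theorem \ref{thmall} a)]
Let $V$ be the total variation of $g$ on $[0,M]$. For every $\delta\ge0$,
\[
\int_0^M\sup\big\{|g(y')-g(y)|:y'\in[0,M],\ |y'-y|\le\delta\big\}\,\dd y\le2V\delta .
\]
Take $\delta=D_s$. By \eqref{occ}, \eqref{rate} and \eqref{mean},
\[
\E[D_t;\,t\le\rho_0]\le\varepsilon+2V\int_0^t\E[D_s;\,s\le\rho_0]\,\dd s .
\]
Gronwall's lemma shows that $g$ is stable.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{thmsharp}}

Assume {\bf (S)} and \eqref{osgood}, and let $g$ have modulus $\omega$. We prove that $g$ is stable. Constants $C$ may depend on $\psi$, $\kappa$, $g$ and the window.

\medskip\noindent{\it Step 1: a barrier and a stopping level.}
Put $k(q)=\kappa(q^{-2})$ for $0<q\le1$. This function is nonincreasing, and $\int_0^1\dd q/(qk(q))=\infty$. Let $B\ge1$ be a constant, to be fixed in Step 3, and let $\eta\in(0,1)$. Define an increasing function $f:(-\infty,M]\to(0,\eta]$ by
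\[
\int_{f(y)}^\eta\frac{\dd q}{qk(q)}=B(M-y).
\]
It is here that \eqref{osgood} is used. Since $f'=Bfk(f)$ a.e.,
\begin{equation}\label{barrier}
\int_0^M\I_{\{f(z)<2f(y)\}}\,f(z)k(f(z))\,\dd z\le\frac{2f(y)}B .
\end{equation}
Define $w(z)$ by $f(z-w(z))=f(z)/2$. Then
\begin{equation}\label{width}
\frac{\log2}{B\,k(f(z)/2)}\le w(z)\le1 .
\end{equation}

Positions fluctuate from level to level, so a discrepancy may move to the left. We stop before it moves too far. A discordant mark $i$ in $\cD$ is {\it displaced} at level $t$ if $e_i$ reaches that level and the left endpoint of $J_i(t)$ is at most $z_i-w(z_i)$. On the right side of Lemma \ref{comp}, this endpoint becomes a CSBP started from $z$ and independent of $e$. By Lemma \ref{aux} ii), for a predictable set $\cD'\subset\cD$,
\begin{equation}\label{displ}
\E\,\#\{\text{discordant marks in $\cD'$ that are ever displaced}\}\le C\,\E\int_{\cD'}j(s,z)\,w(z)^{-2/\gamma}\,\dd s\,\dd z .
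\end{equation}
In particular there are finitely many such marks. Let $\rho$ be the minimum of $\rho_0$ and the first level at which a mark is displaced. The set $\{s\le\rho\}$ is predictable. Put
\[
\Lambda(t,y,\lambda)=\E\big[1-e^{-\lambda D_t(y)};\,t<\rho\big],\qquad
m=\sup_{t\le t_0,\ 0\le y\le M,\ \lambda>0}\ \frac{\Lambda(t,y,\lambda)}{f(y)\Phi(\lambda)^{1/2}}\le\frac1{f(0)} .
\]
We shall show that $m\le1$ when $\varepsilon$ is small.

\medskip\noindent{\it Step 2: a moment bound.}
We claim that, for $s\le t_0$, $z\le M$ and $u\ge0$,
\begin{equation}\label{moment}
\E\big[\omega(D_s(z))\,e^{-uD_s(z)};\,s<\rho\big]\le C(1+m)\,f(z)k(f(z))\,\Phi(u)^{-1/2}.
\end{equation}
Write $D=D_s(z)$, $f=f(z)$ and $q_0=1/\Phi(u)$. Let $X=\I_{\{s<\rho\}}/\Phi(1/D)$. Using the definition of $m$ with $\Phi(\lambda)=1/q$, we get
\[
\P(X\ge q)\le2mfq^{-1/2}\quad(0<q<1),\qquad\text{hence}\qquad\E[X\wedge q_0]\le4mfq_0^{1/2}.
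\]
By \eqref{Phiprop}, $X\le q_0\max(1,uD)$, and so $Xe^{-uD}\le X\wedge q_0$. The random variable in \eqref{moment} is thus at most $(X\wedge q_0)\kappa(1/X)$, and it vanishes if $X=0$. On $\{X\ge f^2\}$ we have $\kappa(1/X)\le k(f)$. On $\{0<X<f^2\}$, \eqref{potter} gives
\[
(X\wedge q_0)\,\kappa(1/X)\le(Xq_0)^{1/2}\,C(f^2/X)^{1/2}k(f)=Cfk(f)q_0^{1/2}.
\]
This proves \eqref{moment}.

\medskip\noindent{\it Step 3: an integral inequality.}
Fix $t\le t_0$ and $y\le M$, and work on $\{t<\rho\}$. Consider the points of level $t$ with position at most $y\wedge Y_t$. Let $X_s$ be the mass of those whose ancestor at level $s$ survives in exactly one pruning. As in Lemma \ref{laplace}, $X$ moves by jumps from $X_0=0$ to $X_t=D_t(y)$. It jumps upwards only at discordant marks.

Suppose that mark $i$ causes an upward jump. Then the left endpoint of $J_i(t)$ is less than $y$. Since the mark is not displaced, $f(z_i)<2f(y)$. Moreover, all descendants at level $t$ of the points to the left of the mark have position at most $y$. Therefore $X_{s_i-}\ge X^{(i)}$, where $X^{(i)}$ is the mass at level $t$ of all the descendants of $(A^1_{s_i}\sd A^2_{s_i})\cap[0,z_i)$. Summing over the discordant marks in $\cD$, we obtain
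\[
\big(1-e^{-\lambda D_t(y)}\big)\I_{\{t<\rho\}}\le\sum_i\I_{\{s_i\le\rho\wedge t,\ f(z_i)<2f(y)\}}\,e^{-\lambda X^{(i)}}\big(1-e^{-\lambda\ell^{t-s_i}(e_i)}\big).
\]
With $u=u_{t-s}(\lambda)$, Lemma \ref{comp} gives
\[
\Lambda(t,y,\lambda)\le\E\int_\cD\I_{\{s\le\rho\wedge t,\ f(z)<2f(y)\}}\,j(s,z)\,u\,e^{-uD_s(z)}\,\dd s\,\dd z .
\]
Now $j\le C\omega(D_s(z))+j_0$. By \eqref{moment}, \eqref{barrier} and the bound $\Lambda\le1$,
\[
\Lambda(t,y,\lambda)\le\min(1,\lambda\varepsilon)+\frac{C(1+m)f(y)}B\int_0^t\frac{u_r(\lambda)}{\Phi(u_r(\lambda))^{1/2}}\,\dd r .
\]
Where $u_r(\lambda)\ge1$, the integrand is at most $-C\,\partial_r\Phi(u_r(\lambda))^{1/2}$. Elsewhere it is at most $1$. So the integral is at most $C\Phi(\lambda)^{1/2}$. Distinguishing $\lambda\le\varepsilon^{-1/2}$ from $\lambda>\varepsilon^{-1/2}$ in the first term, we find
\[
m\le\frac{\max\big(\varepsilon^{1/2},\,\Phi(\varepsilon^{-1/2})^{-1/2}\big)}{f(0)}+\frac{C_1(1+m)}B,
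\]
where $C_1\ge1$ depends neither on $B$ nor on $\eta$. Fix $B=4C_1$. For $\varepsilon$ small enough, depending on $\eta$, the first term is at most $1/2$. Since $m$ is finite, $m\le1$.

\medskip\noindent{\it Step 4: removing the stopping.}
If $\rho<\rho_0$, some mark with $s_i\le\rho$ gets displaced. Use \eqref{displ} with $\cD'=\cD\cap\{s\le\rho\}$, then \eqref{width} and \eqref{moment} with $u=0$. This yields
\[
\P(\rho<\rho_0)\le C\sup_{q\le\eta}q\,k(q/2)^{1+2/\gamma}+C_\eta\,\varepsilon .
\]
Since $D_t\le M$ before $\rho_0$, we also have $\E[D_t;\,t<\rho]\le C\Lambda(t,M,1)\le C\eta$. Consequently
\[
d(\theta^1,\theta^2)\le C\eta+C\sup_{q\le\eta}q\,k(q/2)^{1+2/\gamma}+C_\eta\,\varepsilon .
\]
The supremum tends to $0$ with $\eta$, because $\kappa$ is slowly varying. Letting $\varepsilon\to0$ and then $\eta\to0$ shows that $g$ is stable. Proposition \ref{stable} completes the proof. \qed

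\section{A Ray-Knight representation for every competition mechanism}\label{sec4}

\subsection{Proof of Theorem \ref{thmRK} b)}

Fix $0=x_0<x_1<\dots<x_n$ and let $\zeta^j_s=L^s_{T_{x_j}}(\theta)-L^s_{T_{x_{j-1}}}(\theta)$. By \eqref{PE} and \eqref{occ}, the total pruning rate of the surviving descendants of $(x_{j-1},x_j]$ is $b_j(\zeta_s)$, where
\[
b_j(\zeta)=G(\zeta^1+\dots+\zeta^j)-G(\zeta^1+\dots+\zeta^{j-1}).
\]
For $\mu\in(0,\infty)^n$ write $F_\mu(\zeta)=e^{-\langle\mu,\zeta\rangle}$ and $\mu(r)=(u_r(\mu_j))_{j\le n}$. Apply Lemma \ref{laplace} with weight $\mu_j$ for the survivors of class $j$ and weight $0$ for pruned points. We get
\begin{equation}\label{mild}
\E[F_\mu(\zeta_t)\mid\cG_a]=F_{\mu(t-a)}(\zeta_a)+\E\Big[\int_a^t\langle\mu(t-s),b(\zeta_s)\rangle\,F_{\mu(t-s)}(\zeta_s)\,\dd s\ \Big|\ \cG_a\Big].
\end{equation}
This shows first that $\E\int_0^t|b(\zeta_s)|F_\mu(\zeta_s)\,\dd s<\infty$ for all $\mu$. Next, expanding $\E(F_\mu(\zeta_t)-F_\mu(\zeta_a))^2$ by means of \eqref{mild} for $\mu$ and $2\mu$ shows that $\zeta$ is continuous in probability.

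Now add up \eqref{mild} along a partition of $[a,t]$, using
\[
F_{\mu(r)}(\zeta)-F_\mu(\zeta)=\int_0^r\sum_j\psi(\mu_j(r'))\,\zeta^j\,F_{\mu(r')}(\zeta)\,\dd r' .
\]
Let the mesh tend to $0$. Since $F_{\mu(r)}\le F_{\mu/2}$ for small $r$, dominated convergence shows that
\begin{equation}\label{MP}
F_\mu(\zeta_t)-\int_0^t\sum_j\big(\psi(\mu_j)\zeta^j_s+\mu_jb_j(\zeta_s)\big)F_\mu(\zeta_s)\,\dd s
\end{equation}
is a martingale. As $\zeta$ is dominated by the unpruned local times, it has a c\`adl\`ag modification with values in $\R_+^n$.

This is the martingale problem for a system of $n$ CSBP equations with independent noises and additional drifts $-b_j$. Each of its solutions is a weak solution of that system (see \cite[Section II.7]{IW} or \cite{Ku}). Since $b$ is locally Lipschitz, the Yamada-Watanabe estimate of \cite[Theorem 2.1]{DL}, summed over the coordinates, gives pathwise uniqueness for the system, and hence uniqueness in law. By It\^o's formula, the increments $(Z(x_j)-Z(x_{j-1}))_{j\le n}$ of the flow \eqref{flow} also make \eqref{MP} a martingale. They start from $\zeta_0$, so they have the law of $\zeta$. \qed

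\subsection{Proof of Theorem \ref{thmRK} a)}

Let $\theta^n=g_n(P^n)$ be the strong solution for $g_n(y)=n\int_y^{y+1/n}g$. Only marks with $\nu_i\le\sup_{[0,z_i+1]}g$ can be active, and we discard the others. Enumerate the remaining marks measurably and put $\chi^n_i=\I_{\{\nu_i\le\theta^n(s_i,z_i)\}}$.

The labellings $\chi^n$ take values in the compact space $\{0,1\}^{\mathbb N}$. A subsequence therefore converges stably to a labelling $\chi$, defined on an extension of the canonical space of the marked forest \cite{JM}. This means that $\E\Psi(\chi^n)\to\E\Psi(\chi)$ for every bounded $\Psi$ which is measurable in the marked forest and continuous in the labelling. For $\Psi\ge0$ lower semicontinuous in the labelling, it follows that $\E\Psi(\chi)\le\liminf\E\Psi(\chi^n)$.

Let $\cG_a$ be generated by $\cE_a$ and the labels $\chi_i$ of the marks below $a$, the latter being listed in an $\cE_a$-measurable way. For $\chi^n$ these data are independent of $\cM^a$, and this passes to the limit. So $(\cG_a)$ is admissible. Define $A^\chi$ and $P^\chi$ by \eqref{defA}, with the marks labelled $1$ as the active ones. They are predictable, and $\theta=g(P^\chi)$ is an intensity. It remains to show that $\theta$ produces the pruning $A^\chi$.

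For each mark $i$, the maps $\chi\mapsto\I_{A^\chi_{s_i}}(z_i)$ and $\chi\mapsto P^\chi(s_i,z_i)$ are continuous. The first depends on finitely many labels. For the second it suffices that $\sum_{i'}|J_{i'}(s)\cap[0,z]|<\infty$ at $(s,z)=(s_i,z_i)$. This holds at a fixed $(s,z)$ by \eqref{first}, applied in a window. It then holds at the marks by Lemma \ref{comp}.

Fix $M>0$. Consider the marks $i$ such that $s_i\le M$, $z_i\in A^\chi_{s_i}\cap[0,M]$ and $e_i$ has height at least $1/M$. For a function $\varphi$, let $\Psi_\varphi(\chi)$ count those among them for which
\[
\chi_i=1\text{ and }\nu_i>\varphi(P^\chi(s_i,z_i)),\qquad\text{or}\qquad\chi_i=0\text{ and }\nu_i<\varphi(P^\chi(s_i,z_i)).
\]
If $\varphi$ is continuous, $\Psi_\varphi$ is lower semicontinuous. Let $K=Mv(1/M)$ and let $\|\cdot\|$ be the norm of $L^1[0,M]$. Lemma \ref{comp} and \eqref{occ} give
\[
\E\Psi_{g_m}(\chi^n)\le K\|g_n-g_m\|,\qquad\E\Psi_g(\chi)\le\E\Psi_{g_m}(\chi)+K\|g-g_m\| .
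\]
Letting $n\to\infty$ and then $m\to\infty$, we get $\Psi_g(\chi)=0$ a.s., for every $M$. By Lemma \ref{comp} there are no ties $\nu_i=\theta(s_i,z_i)$. Thus every mark surviving under $\chi$ has label $1$ exactly when it is active for $\theta$. On each lineage, the lowest mark labelled $1$ is then the lowest active mark. Hence $P^\theta=P^\chi$, and $\theta$ solves \eqref{PE}. \qed

\section{Failure of strong existence}\label{sec5}

\subsection{A family of oscillating mechanisms}

We use positive sequences indexed by $k\ge k_0$: amplitudes $a_k$, widths $w_k$, frequencies $\xi_k$, lags $r_k$, and increasing scales $\lambda_k$ with $\Phi(\lambda_k)>2$. Define $i_k$, $y_k$, $\mu_k$ and $\tau_k$ by
\[
i_k=a_kw_k,\qquad y_k=10\sum_{l\ge k}w_l,\qquad\Phi(\mu_k)=\tfrac12\Phi(\lambda_k),\qquad\tau_k=\int_{\mu_k}^{\lambda_k}\frac{\dd u}{\psi(u)} .
\]
Thus $u_{\tau_k}(\lambda_k)=\mu_k$. We require that $a_k\le1/2$, $a_k\to0$, $y_{k_0}\le1$ and $i_{k+1}\le i_k/2$. With $\phi(x)=\min(1,x,10-x)^+$, let
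\begin{equation}\label{gdef}
g(y)=\sum_{k\ge k_0}a_k\,\phi\Big(\frac{y-y_{k+1}}{w_k}\Big)\big(1+\cos(\xi_ky)\big).
\end{equation}
The $k$-th term is supported in $[y_{k+1},y_k]$. So $g$ is continuous, $0\le g\le1$, and $G(y_k)\le40\,i_k$.

\begin{proposition}\label{counter}
There is an absolute constant $\varepsilon_*\in(0,1/4]$ with the following property. Suppose that for all large $k$
\begin{itemize}
\item[\rm(P1)] $i_k\Phi(\lambda_k)\ge1/\varepsilon_*$,
\item[\rm(P2)] $(r_k+\tau_{k+1})\,(h(\lambda_k)+\lambda_ki_k)\le\varepsilon_*$,
\item[\rm(P3)] $\xi_kr_ki_k\le\varepsilon_*$ and $\N\big(1-\cos(2\xi_k\ell^{r_k})\big)\ge12\lambda_{k+1}$,
\end{itemize}
and that
\begin{itemize}
\item[\rm(P4)] $\tau_k/w_k^2\to0$ and $\mu_kw_k\to\infty$.
\end{itemize}
Then, for the mechanism \eqref{gdef}, equation \eqref{PE} has no strong solution and pathwise uniqueness fails.
\end{proposition}

\subsection{Proof of Proposition \ref{counter}}

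Suppose that a strong solution exists. Add to the forest a second, conditionally independent family of marks, and record them with negative values of $\nu$. Let $(\cG_a)$ be the height filtration of the forest with both families. Lemmas \ref{comp} and \ref{laplace} hold in this setting, with the same proofs.

Fix $n$ and let $\eta_n=\sup_{[0,y_n]}g$. The {\it perturbed marking} consists of the marks with $\nu>\eta_n$ and of those with $\nu\in[-\eta_n,0)$, the latter with their sign reversed. It has the law of the original marking. Let $\theta^1$ and $\theta^2$ be the strong solution evaluated on the original and on the perturbed marking, in the versions $\theta^l=g(P^l)$.

A mark is active in the first pruning if $\nu\in(0,\theta^1]$. It is active in the second if $\nu\in[-(\theta^2\wedge\eta_n),0)\cup(\eta_n,\theta^2]$. The rate of discordant marks therefore satisfies
\begin{equation}\label{jlow}
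j\ge\I_{A^1\cap A^2}\,\max\big(|\theta^1-\theta^2|,\ \theta^1\wedge\eta_n\big).
\end{equation}

The sets $A^1_s$ and $A^2_s$ have infinite mass, since each contains the survivors of a pruning at the constant rate $1$. Let $U_s(y)$ be the initial segment of $A^1_s\cup A^2_s$ with mass $y$, and put $\Delta_s(y)=|U_s(y)\cap(A^1_s\sd A^2_s)|$. Consider the statement
\[
(\mathrm A_k)\qquad\P\big(\Delta_t(y_k)\ge1/\lambda_k\ \big|\ \cG_{t-\tau_k}\big)\ge\tfrac12\quad\text{a.s., for every }t\ge\tau_k .
\]

\begin{lemma}\label{amplify}
If $\varepsilon_*$ is small enough, there is $k_1$, independent of $n$, such that $(\mathrm A_k)$ holds for $k_1\le k\le n$.
\end{lemma}

\begin{proof}
We argue by downward induction. Let $k=n$, or let $k<n$ and assume $(\mathrm A_{k+1})$. Fix $t\ge\tau_k$ and put $t_0=t-\tau_k$. All probabilities are conditional on $\cG_{t_0}$.

Terms $o(1)$ tend to $0$ as $k\to\infty$, uniformly in $n$, $t$ and the conditioning. We write $\err$ for a quantity bounded by $C\sqrt{\varepsilon_*}+o(1)$, with $C$ absolute. We drop the index $k$ from $a,w,i,\lambda,\mu,\xi,r,\tau$, and we set
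\[
y=y_{k+1},\qquad\delta=r+\tau_{k+1}.
\]
By \eqref{Phiprop}, $\mu\le\lambda/2$. Hence $\tau\ge1/(2h(\lambda))$, and (P2) gives $\delta\le\tau/2$. From (P3) and $\N(\ell^r)\le1$ we get $\xi\ge6\lambda_{k+1}$. So $\xi w\to\infty$ by (P4).

\medskip\noindent{\it Step 1: the population that we follow.}
For $s\in[t_0,t]$, let $V_s$ be the set of descendants of $U_{t_0}(y+9w)$ which belong to $A^1_s\cup A^2_s$. It is an initial segment of that union. Put
\[
D_s=|V_s\cap(A^1_s\sd A^2_s)|,\qquad I_s=\int_{V_s}j(s,z)\,\dd z,\qquad M_s=e^{-u_{t-s}(\lambda)D_s}.
\]
Let $\Omega^*$ be the event that the free evolution of $V_{t_0}$ stays within $w/2$ of $y+9w$ up to level $t$. By Lemma \ref{aux} i) and (P4), $\P(\Omega^*)=1-o(1)$. On $\Omega^*$ we have $|V_s|\le y_k$ for all $s\in[t_0,t]$.

For $s'<s$ and $l=1,2$, consider the marks with height in $(s',s)$ which survive and are active in pruning $l$, and at which $P^l\le y_k$. Let $R(s',s)$ be the mass of their descendants at level $s$, summed over $l$. By \eqref{first} and \eqref{occ},
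\begin{equation}\label{R}
\E R(s',s)\le2G(y_k)(s-s')\le80\,i\,(s-s').
\end{equation}
On $\Omega^*$, $R(s',s)$ bounds the sum of the masses that the two prunings remove, between these levels, from the descendants of $V_{s'}$.

Since $i\tau=o(w)$, it follows that $\P(|V_s|<y+8w)=o(1)$. Also $M_s\le e^{-\mu w}$ when $D_s>w$. Therefore
\begin{equation}\label{Om}
\E[M_s;\,\Omega_s^c]=o(1),\qquad\text{where }\Omega_s=\{|V_s|\ge y+8w,\ D_s\le w\}.
\end{equation}

\medskip\noindent{\it Step 2: $M$ varies slowly.}
We claim that
\begin{equation}\label{slow}
\E|M_s-M_{s'}|\le\err\qquad\text{for }t_0\le s'\le s\le t,\quad s-s'\le\delta .
\end{equation}
Let $\tilde D$ be the free evolution, up to level $s$, of $V_{s'}\cap(A^1_{s'}\sd A^2_{s'})$, and let $\tilde M=e^{-u_{t-s}(\lambda)\tilde D}$. Given $\cG_{s'}$, the mean of $\tilde M$ is $M_{s'}$. Its variance is at most $4\varepsilon_*$, by Lemma \ref{aux} iii) and (P2). On $\Omega^*$ we have $|M_s-\tilde M|\le\lambda R(s',s)$, and $\lambda\,\E R(s',s)\le80\varepsilon_*$ by \eqref{R} and (P2). This proves \eqref{slow}.

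\medskip\noindent{\it Step 3: a lower bound on the rate of discordant marks.}
We show that, for $t_0+\delta\le s\le t$,
\begin{equation}\label{imm}
\E[I_sM_s]\ge\frac i{32}\Big(\frac{\E M_s}{64}-\err\Big).
\end{equation}
Suppose first that $k=n$. On $\Omega_s$, the set $V_s\cap A^1_s$ has mass at least $y+7w$, and all but a mass $w$ of it lies in $A^2_s$. Since $g\le\eta_n$ on $[0,y_n]$, \eqref{jlow} and \eqref{occ} give
\[
I_s\ge\int_{y+w}^{y+7w}g-2aw\ge a(4w-2/\xi)\ge i
\]
for large $k$. Then \eqref{imm} follows from \eqref{Om}.

Now let $k<n$. Put $s_1=s-r$ and $s_0=s-\delta$, and let $E=\{\Delta_{s_1}(y)\ge1/\lambda_{k+1}\}$. By $(\mathrm A_{k+1})$, $\P(E\mid\cG_{s_0})\ge1/2$. We condition on $\cG_{s_1}$ and work on $E\cap\Omega_{s_1}$.

One of the sets $U_{s_1}(y)\setminus A^2_{s_1}$ and $U_{s_1}(y)\setminus A^1_{s_1}$ has mass at least $1/(2\lambda_{k+1})$. Call it $\Gamma$. We suppose that it is the first one, the other case being symmetric. Let
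\[
\Sigma=A^1_{s_1}\cap A^2_{s_1}\cap\big(U_{s_1}(y+7w)\setminus U_{s_1}(y+4w)\big).
\]
This subset of $V_{s_1}$ lies to the right of $\Gamma$ and has mass at least $2w$. On it, both $P^l(s_1,\cdot)$ take values in $[y+3w,y+7w]$.

Let $\Sigma'$ be the set of all descendants of $\Sigma$ at level $s$, and let $m$ be its mass. For $p\in\Sigma'$, let $Q^l(p)$ be the mass to the left of $p$ of all descendants of $A^l_{s_1}$ at level $s$. Apply Lemma \ref{aux} i) to $\Sigma$ and to the initial segments of $A^l_{s_1}$ with masses $y+3w$ and $y+7w$. With conditional probability $1-o(1)$,
\begin{equation}\label{geom}
m\ge w\qquad\text{and}\qquad Q^1,Q^2\in[y+2w,y+8w]\text{ on }\Sigma' .
\end{equation}

We can write $Q^1=Y'+\tilde Q$, where $Y'$ is the free evolution of $\Gamma$ up to level $s$. The measured set $\Sigma'$, together with the functions $\tilde Q$ and $Q^2$, is built from subtrees rooted outside $\Gamma$. It is thus independent of $Y'$. By (P3) and the inequality $1-\cos2x\le4(1-\cos x)$, the characteristic function of $Y'$ has modulus at most $e^{-3/2}<1/4$ at both $\xi$ and $2\xi$. Hence, for all real $q$ and $q'$,
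\[
\E\big|\cos(\xi(Y'+q))-\cos(\xi q')\big|\ge\frac12\operatorname{Var}\big(\cos(\xi(Y'+q))\big)\ge\frac12\Big(\frac12-\frac18-\frac1{16}\Big)\ge\frac18 .
\]
Let $X$ be the integral of $|\cos(\xi Q^1)-\cos(\xi Q^2)|$ over $\Sigma'$. Given the subtrees outside $\Gamma$, its mean is at least $m/8$, and it never exceeds $2m$. Therefore
\begin{equation}\label{PZ}
\P(X\ge m/16\mid\cG_{s_1})\ge\tfrac1{32}\qquad\text{on }E\cap\Omega_{s_1}.
\end{equation}

By \eqref{R} and (P3), we have $R(s_1,s)\le1/(64\xi)$ outside an event of probability $\err$. Suppose that this bound holds, together with $\Omega^*$, \eqref{geom} and $X\ge m/16$. On $\Sigma'$ we then have
\[
|P^1(s,\cdot)-Q^1|+|P^2(s,\cdot)-Q^2|\le\frac1{64\xi}.
\]
So both $P^l(s,\cdot)$ lie in $[y+w,y+9w]$, where $g=a(1+\cos(\xi\,\cdot))$. Moreover, all but a mass $1/(64\xi)$ of $\Sigma'$ survives in both prunings. By \eqref{jlow},
\[
I_s\ge a\Big(X-\frac m{64}-\frac1{32\xi}\Big)\ge\frac i{32}
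\]
for large $k$. Combining this with \eqref{PZ}, and then using $(\mathrm A_{k+1})$, \eqref{Om} and \eqref{slow}, we get
\[
\E[M_{s_0};\,I_s\ge i/32]\ge\tfrac1{32}\,\E[M_{s_0};\,E\cap\Omega_{s_1}]-\err\ge\tfrac1{64}\,\E M_{s_0}-\err .
\]
By \eqref{slow} we may replace $M_{s_0}$ by $M_s$ on both sides. This proves \eqref{imm}.

\medskip\noindent{\it Step 4: conclusion.}
Apply Lemma \ref{laplace} to the descendants of $V_{t_0}$, with weight $\lambda$ for those surviving in exactly one pruning and weight $0$ for the others. The former are created at rate $I_s$. They are removed at a rate at most $D_s$, since $g\le1$. As $xe^{-x}\le1$, we obtain for $t_0\le s'\le t$
\[
\E M_t-\E M_{s'}\le\tau-\int_{s'}^tu_{t-s}(\lambda)\,\E[I_sM_s]\,\dd s .
\]
Thus $\E M_{s'}\ge\E M_t-\tau$, and the integral over $[t_0,t]$ is at most $2$. Since $u_\cdot(\lambda)$ decreases and $\delta\le\tau/2$,
\[
\int_{t_0+\delta}^tu_{t-s}(\lambda)\,\dd s\ge\frac12\int_\mu^\lambda\frac{u\,\dd u}{\psi(u)}\ge\frac{\Phi(\lambda)}4 .
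\]
Together with \eqref{imm}, this gives
\[
\frac{i\,\Phi(\lambda)}{128}\Big(\frac{\E M_t}{64}-\err\Big)\le2 .
\]
By (P1), $\E M_t\le\err$. On $\Omega^*$ we have $\Delta_t(y_k)\ge D_t$, so
\[
\P\big(\Delta_t(y_k)<1/\lambda\big)\le e\,\E M_t+o(1)\le\err .
\]
This is at most $1/2$ when $\varepsilon_*$ is small and $k$ is large.
\end{proof}

We now finish the proof of Proposition \ref{counter}. Take $t=\tau_{k_1}$. By the lemma,
\begin{equation}\label{macro}
\P\big(\Delta_t(y_{k_1})\ge1/\lambda_{k_1}\big)\ge\tfrac12\qquad\text{for all }n\ge k_1 .
\end{equation}
For each $z$, the variables $\I_{A^1_t}(z)$ and $\I_{A^2_t}(z)$ are independent and identically distributed given the forest and the marks with $\nu>\eta_n$. As $\eta_n\downarrow0$, these $\sigma$-fields increase to that of the original marked forest, for which $\I_{A^1_t}(z)$ is measurable. By martingale convergence, the two variables differ with a probability tending to $0$. Moreover $U_t(y_{k_1})\subset[0,z^*]$, where $z^*=\inf\{z:P^1(t,z)>y_{k_1}\}$ is finite and does not depend on $n$. Hence $\Delta_t(y_{k_1})\to0$ in probability, contradicting \eqref{macro}. There is no strong solution.

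For the last assertion we use the argument of Yamada and Watanabe \cite{YW}. Take the solution of Theorem \ref{thmRK} a) and label the marks by their activity. The marked forest is generated by $\cE_a$ and $\cM^a$. By admissibility, the conditional law of the labels below $a$, given the marked forest, is therefore $\cE_a$-measurable. It follows that two conditionally independent copies of the labelling generate, together with $(\cE_a)$, an admissible filtration. Both copies define solutions for it. If these agreed, the labels below each $a$ would be $\cE_a$-measurable and the solution would be strong. So pathwise uniqueness fails. \qed

\subsection{Choice of the parameters}

In both applications we first choose $a_k$, $w_k$ and $\lambda_k$, then numbers $\bar\xi_k\ge1$, and we set
\begin{equation}\label{rk}
r_k=\frac{12\lambda_{k+1}}{c_0\,\bar\xi_k\big(h(2\bar\xi_k)-h(\bar\xi_k)\big)} .
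\end{equation}
If $r_kh(\bar\xi_k)\le1/2$, Lemma \ref{aux} iv) provides $\xi_k\le\bar\xi_k$ satisfying the second part of (P3).

\begin{proof}[Proof of Theorem \ref{thmall} b)]
Let $a_k=w_k=2^{-k}$ for $k\ge5$. As $\lambda_k\to\infty$ we have $\mu_k\to\infty$, and $\tau_k\to0$ by Grey's condition. We can thus choose the $\lambda_k$ successively so that (P1) holds and
\[
\tau_k\le8^{-k},\qquad\mu_k\ge4^k,\qquad\tau_{k+1}\big(h(\lambda_k)+\lambda_ki_k\big)\le\varepsilon_*/2 .
\]
This gives (P4).

The function $h(2\lambda)-h(\lambda)$ is unbounded. Otherwise $h(\lambda)=O(\log\lambda)$, contrary to Grey's condition. So we can choose $\bar\xi_k$ to make $r_k\bar\xi_k$ as small as we wish. Then $r_k$ and $r_kh(\bar\xi_k)\le h(1)r_k\bar\xi_k$ are also small, and (P2) and (P3) hold. Proposition \ref{counter} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmsharp}]
Assume {\bf (S)} and suppose that the integral in \eqref{osgood} converges. For constants $b,B\ge2$ and large $k$, define
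\[
\Phi(\lambda_k)=b^k,\qquad a_k=\frac{\kappa(b^k)}{b^k},\qquad w_k=\frac1{\varepsilon_*\kappa(b^k)},\qquad\bar\xi_k=B\lambda_{k+1}.
\]
Convergence of the integral means that $\sum_kw_k<\infty$. We have $i_k=b^{-k}/\varepsilon_*$, which gives (P1). The requirements stated before \eqref{gdef} hold if $k_0$ is large.

In the next estimates $k$ is large and $C$ depends only on $\psi$. By \eqref{Phiprop},
\[
\lambda_ki_k\le2h(\lambda_k)/\varepsilon_*,\qquad\mu_{k+1}\ge\tfrac12b\lambda_k,\qquad\mu_k\ge\tfrac12b^k-1 .
\]
By \eqref{scal}, $\tau_k\le C/h(\mu_k)\le C\mu_k^{-\gamma}$. Since $1/w_k=b^{o(k)}$, (P4) follows. By {\bf (S)} and \eqref{rk}, $r_kh(\bar\xi_k)\le C/B$. Using \eqref{scal} again,
\[
(r_k+\tau_{k+1})\,h(\lambda_k)\le\frac CB+\frac C{b^\gamma},\qquad
\bar\xi_kr_ki_k\le\frac{Cb\,\lambda_{k+1}i_{k+1}}{h(B\lambda_{k+1})}\le\frac{Cb}{\varepsilon_*B^\gamma}.
\]
Choosing first $b$ and then $B$ large gives $r_kh(\bar\xi_k)\le1/2$, (P2) and (P3). So Proposition \ref{counter} applies.

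It remains to check that $g$ has modulus $\omega$. For large $k$, the $k$-th term of \eqref{gdef} varies by at most $2a_k\min(1,\bar\xi_k\delta)$ over a distance $\delta$. Since $b^k\le\Phi(\bar\xi_k)\le Bb^{k+1}$, we have $a_k\le Bb\,\omega(1/\bar\xi_k)$. Furthermore
\[
\min(1,\bar\xi_k\delta)\,\omega(1/\bar\xi_k)\le C'\omega(\delta).
\]
This follows from \eqref{potter} when $\bar\xi_k\delta\ge1$, and from \eqref{Phiprop} and the monotonicity of $\kappa$ otherwise. At most two terms of \eqref{gdef} contribute to a difference $g(y)-g(y')$. Hence $g$ has modulus $\omega$.
\end{proof}

\appendix
\section{Appendix: proof of Lemma \ref{aux}}

i) Let $\varphi:\R\to[0,1]$ be smooth, with $\varphi(0)=0$ and $\varphi=1$ outside $(-1,1)$. The generator of $Y$, applied to $\varphi((\cdot-x)/w)$, is bounded by $C/w^2$ on $[0,2]$. Apply Dynkin's formula up to the minimum of $r$ and the exit time from $(x-w,x+w)$.

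\medskip\noindent
ii) Stop the martingale $(e^{-u_{r-s}(\lambda)Y_s})_{s\le r}$ at $\tau$. Since $\lambda-r\psi(\lambda)\le u_r(\lambda)\le\lambda$, we get
\[
\P_x(\tau\le r)\le\exp\big(-\lambda w+xr\psi(\lambda)\big).
\]
For $r\le1$ take $\lambda=r^{-1/2}$. Then $r\psi(\lambda)\le\psi(1)$, so $\P_x(\tau\le r)\le C_Me^{-w/\sqrt r}$. By \eqref{scal}, $v(r)\le C(r\wedge1)^{-1/\gamma}$. The claim follows by integration.

\medskip\noindent
iii) We have $u_r(2\lambda)\ge2\lambda(1-2rh(\lambda))$. The variance equals
\[
e^{-xu_r(2\lambda)}-e^{-2xu_r(\lambda)}\le x\big(2\lambda-u_r(2\lambda)\big)e^{-xu_r(2\lambda)}\le\frac{2\lambda-u_r(2\lambda)}{u_r(2\lambda)}\le4rh(\lambda).
\]

\medskip\noindent
iv) Put $F(s)=2u_s(\lambda)-u_s(2\lambda)$, which equals $\N\big((1-e^{-\lambda\ell^s})^2\big)$ for $s>0$. Let
\[
\psi_2(\lambda)=\psi(2\lambda)-2\psi(\lambda)=\sigma^2\lambda^2+\int_0^\infty(1-e^{-\lambda y})^2\,\Pi(\dd y).
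\]
The function $\psi_2$ is increasing and $\psi_2(\lambda/2)\ge\psi_2(\lambda)/4$. For $s\le r$ we have $u_s(\lambda)\ge\lambda/2$. By convexity of $\psi$ and the bound $\psi'(2\lambda)\le4h(\lambda)$,
\[
F'(s)=\psi\big(2u_s(\lambda)-F(s)\big)-2\psi(u_s(\lambda))\ge\tfrac14\psi_2(\lambda)-4h(\lambda)F(s).
\]
Hence $F(r)\ge e^{-2}r\psi_2(\lambda)/4$. Finally, for an absolute constant $c>0$ and all $y>0$,
\[
\frac1\lambda\int_0^\lambda\big(1-\cos(2\xi y)\big)\,\dd\xi=1-\frac{\sin(2\lambda y)}{2\lambda y}\ge c\,(1-e^{-\lambda y})^2 .
\]
So $\N(1-\cos(2\xi\ell^r))\ge cF(r)$ for some $\xi\in(0,\lambda]$. Since $\psi_2(\lambda)=2\lambda(h(2\lambda)-h(\lambda))$, the claim follows. \qed

\end{document}
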